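\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Maximal closed subroot systems and the root lattice]
{Maximal closed subroot systems of real affine root systems and the root lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Roy and Venkatesh, of the maximal closed
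subroot systems of real affine root systems. We show, for all affine types at once, that no proper
closed subroot system generates the root lattice. The explicit descriptions and the types are then
read off from the homomorphisms of this lattice onto groups of prime order.
\end{abstract}

\maketitle

\section{Introduction}

The maximal closed subroot systems of finite crystallographic root systems have been known since the
work of A.~Borel and J.~de~Siebenthal \cite{BdS}. The same problem makes sense for the set $\Phi$
of real roots of an affine Kac--Moody algebra. Here a subroot system is closed if it contains every
real root that is a sum of two of its elements. A.~Felikson, A.~Retakh and P.~Tumarkin \cite{FRT}
gave a list of the possible types. M.~J.~Dyer and G.~I.~Lehrer \cite{DL,DLTAMS} described all
subroot systems of untwisted affine root systems. K.~Roy and R.~Venkatesh \cite{RV} then determined
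all maximal closed subroot systems explicitly, in the untwisted and twisted cases, and corrected the
list of \cite{FRT}. The goal of this paper is a short proof of their classification.

The proof in \cite{RV} is organized by the gradient of a subroot system, that is, by its image
modulo the null root $\delta$. In the twisted case the gradient of a closed subroot system need not
be closed. This leads to separate arguments, both for finding the candidates and for proving their
maximality, in the types $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $D_4^{(3)}$, $E_6^{(2)}$,
$A_{2n}^{(2)}$ and $A_2^{(2)}$. A further case analysis, based on the finite classification, is
needed when the gradient is proper and closed. D.~Kus and R.~Venkatesh \cite{KV} extended the
classification to affine reflection systems. I.~Habib \cite{H} classified the maximal subroot
systems in that setting and determined which of them are closed. These two papers are more general
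than the present one, and their proofs also branch according to the type of the gradient.

We work with the root lattice $Q=\bz\Phi$ instead. Our key result, Proposition~\ref{key}, is that
\begin{center}
\emph{a closed subroot system that generates $Q$ is equal to $\Phi$.}
\end{center}
Its proof takes less than a page and is the same for all types. It follows that every maximal closed
subroot system has the form $\Phi\cap\ker\chi$ for a homomorphism $\chi:Q\to\bz/q\bz$ with $q$
prime. The same proposition shows that $\Phi\cap\ker\chi$ is maximal whenever $\chi(\delta)\neq0$.
The resulting classification is Theorem~\ref{main}. All the families with non-closed gradient in
\cite{RV} arise from one value of $q$, the order of the twist, and each is identified by a
congruence modulo $2$ or $3$.

The use of sublattices in this subject is old. A closed subroot system of a finite root system
consists of all the roots in the lattice that it generates \cite[Ch.~VI, \S1, Prop.~23]{Bou}. In the
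affine setting the idea appears in \cite{FRT}, where root systems of regular subalgebras are
described as intersections with sublattices. For closed subroot systems as defined here such a
description fails in general (Remark~\ref{fail}), and Proposition~\ref{key} is the part of it that
we need. Lattice criteria for a set of roots to generate a root system under reflections alone are
given in \cite{AYY,BW}; we do not use them. We do borrow two elementary tools. The periods of
Section~\ref{periods} come from Dyer and Lehrer, and the argument with a shortest sum of roots
adapts a standard one for finite root lattices. Beyond this, Theorem~\ref{main} needs only the usual
description of $\Phi$ and textbook facts on finite root systems. The list of Borel and de Siebenthal
is used afterwards, to name the types.

Section~\ref{prelim} fixes the notation. Section~\ref{char} contains the whole proof of the
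classification. Sections~\ref{untw}, \ref{tw} and~\ref{bc} write the answer in the coordinates of
\cite{RV} and compute the types, for the untwisted case, the twisted case with reduced gradient, and
the case $A_{2n}^{(2)}$ respectively. Statement numbers from \cite{RV} refer to its arXiv version,
and are quoted only for comparison.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $\Phi$ be the set of real roots of an affine Kac--Moody algebra of type $X_N^{(m)}$, so that
$m\in\{1,2,3\}$. We recall its description from \cite[Prop.~6.3]{K}. There is an irreducible finite
root system $\Gr(\Phi)$, spanning a Euclidean space $V$ of dimension $n$, such that
\[
\Phi=\{a+k\delta : a\in\Gr(\Phi),\ k\in\Lambda_a\}\subseteq V\oplus\br\delta ,
\]
where
\begin{equation}\label{Lambda}
\Lambda_a=\begin{cases}
m\bz & \text{if $a$ is long},\\
\frac12+\bz & \text{if $a$ is short and $\Phi$ is of type $A_{2n}^{(2)}$},\\
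\bz & \text{otherwise}.
\end{cases}
\end{equation}
Here \emph{short} means of minimal length and \emph{long} means of maximal length. If there is only
one length, then $m=1$ and every root is both short and long. The type of $\Gr(\Phi)$ is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\Phi & X_n^{(1)} & D_{n+1}^{(2)}\ (n\ge2) & A_{2n-1}^{(2)}\ (n\ge3) & D_4^{(3)} & E_6^{(2)}
 & A_{2n}^{(2)}\ (n\ge1)\\ \hline
\Gr(\Phi) & X_n & B_n & C_n & G_2 & F_4 & BC_n
\end{array}
\]
We put $I_n=\{1,\dots,n\}$ and use the usual orthonormal vectors $\ep_i$. Thus $BC_n$ consists of
the roots $\pm\ep_i$, $\pm2\ep_i$ and $\pm\ep_i\pm\ep_j$ with $i,j\in I_n$, $i\ne j$.

Let $v\mapsto\bar v$ be the projection of $V\oplus\br\delta$ onto $V$. The invariant form is
$(u,v)=(\bar u,\bar v)$, and we write $|v|^2=(v,v)$. For $\alpha\in\Phi$ put
$\langle v,\alpha^\vee\rangle=2(v,\alpha)/|\alpha|^2$, which is an integer if $v\in\Phi$. The
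reflection $s_\alpha(v)=v-\langle v,\alpha^\vee\rangle\alpha$ preserves $\Phi$ and the form, and it
fixes $\delta$. The root lattice is $Q=\bz\Phi$.

\subsection{}
We use the terminology of \cite{RV}, except that a subroot system may be the whole root system.

\begin{defn}
A non-empty subset $\Psi\subseteq\Phi$ is a \emph{subroot system} if $s_\alpha(\Psi)\subseteq\Psi$
for all $\alpha\in\Psi$; in particular $\Psi=-\Psi$. It is \emph{closed} if
$(\Psi+\Psi)\cap\Phi\subseteq\Psi$. A \emph{maximal closed subroot system} is a maximal element among
the closed subroot systems other than $\Phi$. The same terms apply to subsets of $\Gr(\Phi)$.
\end{defn}

\begin{defn}
The \emph{gradient} of $\Psi\subseteq\Phi$ is $\Gr(\Psi)=\{\bar\alpha:\alpha\in\Psi\}$. The
\emph{lift} of $R\subseteq\Gr(\Phi)$ is $\wh R=\{\alpha\in\Phi:\bar\alpha\in R\}$.
\end{defn}

Gradients and lifts of subroot systems are subroot systems. Lifting also preserves closedness and
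strict inclusions. The \emph{type} of an irreducible subroot system is its class under linear
isomorphisms of the real spans that preserve the Cartan integers. The type of a reducible one is the
sum of the types of its irreducible components.

\subsection{}
We shall use the following four facts.
\begin{enumerate}
\item[(F1)] The vector $\delta$ is part of a $\bz$-basis of $Q$, and $Q\cap\br\delta=\bz\delta$.
\item[(F2)] We have $\alpha+m\bz\delta\subseteq\Phi$ for all $\alpha\in\Phi$, and
$\alpha+\bz\delta\subseteq\Phi$ if $\alpha$ is short.
\item[(F3)] The short roots of $\Gr(\Phi)$ span $V$ and form one orbit under the Weyl group of
$\Gr(\Phi)$.
\item[(F4)] Let $\alpha,\beta$ both lie in $\Phi$, or both in $\Gr(\Phi)$. If $|\alpha|\le|\beta|$,
$(\alpha,\beta)<0$ and $\bar\alpha\ne-\bar\beta$, then $s_\beta(\alpha)=\alpha+\beta$.
\end{enumerate}
The first two follow from \eqref{Lambda}. A basis of $Q$ is given by $\delta$ together with a simple
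system of $\Gr(\Phi)$, or together with the roots $\ep_i+\frac12\delta$ in type $A_{2n}^{(2)}$.
Fact (F3) is \cite[\S10.4, Lemmas B and C]{Hum} in the reduced case and is clear for $BC_n$. For
(F4), the inequalities $0<|\alpha+\beta|^2\le2|\beta|^2+2(\alpha,\beta)$ show that the negative
integer $\langle\alpha,\beta^\vee\rangle$ is greater than $-2$.

\begin{lem}\label{short}
Every root of $\Phi$ that is not short is a sum of two short roots.
\end{lem}

\begin{proof}
Let $\gamma$ be such a root. By (F3) there is a short root $\alpha$ with $(\alpha,\gamma)<0$. By (F4)
we have $\gamma=s_\gamma(\alpha)+(-\alpha)$.
\end{proof}

\subsection{}
Table~\ref{finite} records the finite classification \cite{BdS}; see also \cite[p.~136]{Kane}. The
system $A_1$ has no proper subroot system. In the rows with two root lengths, the only entries
without a short root are $D_n\subset B_n$ (the case $r=0$) and $A_2\subset G_2$.

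Throughout, summands with index $0$ are omitted, and $B_1=C_1=A_1$, $C_2=B_2$, $D_2=A_1\oplus A_1$,
$D_3=A_3$. The same conventions hold with the superscript $(1)$. We also put
$A_1^{(2)}=D_2^{(2)}=A_1^{(1)}$ and $A_3^{(2)}=D_3^{(2)}$.

\begin{table}[ht]
\caption{Maximal closed subroot systems in reduced finite type}\label{finite}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Type & Maximal closed subroot systems\\ \hline
$A_n$ $(n\ge2)$ & $A_r\oplus A_{n-r-1}$ $(0\le r\le n-1)$\\
$B_n$ $(n\ge2)$ & $B_{n-1}$,\quad $B_r\oplus D_{n-r}$ $(0\le r\le n-2)$\\
$C_n$ $(n\ge3)$ & $A_{n-1}$,\quad $C_r\oplus C_{n-r}$ $(1\le r\le n-1)$\\
$D_n$ $(n\ge4)$ & $A_{n-1}$,\quad $D_{n-1}$,\quad $D_r\oplus D_{n-r}$ $(2\le r\le n-2)$\\
$E_6$ & $D_5$,\quad $A_1\oplus A_5$,\quad $A_2\oplus A_2\oplus A_2$\\
$E_7$ & $E_6$,\quad $A_7$,\quad $A_1\oplus D_6$,\quad $A_2\oplus A_5$\\
$E_8$ & $D_8$,\quad $A_8$,\quad $A_1\oplus E_7$,\quad $A_2\oplus E_6$,\quad $A_4\oplus A_4$\\
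$F_4$ & $B_4$,\quad $A_1\oplus C_3$,\quad $A_2\oplus A_2$\\
$G_2$ & $A_2$,\quad $A_1\oplus A_1$\\ \hline
\end{tabular}
\end{table}

\section{Characterization of maximal closed subroot systems}\label{char}

In this section $\Phi$ is of arbitrary affine type.

\subsection{}\label{periods}
We start with an observation of Dyer and Lehrer \cite[Lemma~22]{DL}. Let $\Psi$ be a subroot system
of $\Phi$, let $a\in\Gr(\Psi)$, and put $Z_a=\{k:a+k\delta\in\Psi\}$. Since
\[
-s_{a+k\delta}(a+l\delta)=a+(2k-l)\delta ,
\]
the set $Z_a$ is symmetric about each of its points. It lies in a coset of $\bz$, so it is a single
point or a two-sided arithmetic progression. Thus $Z_a$ is a coset of $n_a\bz$ for a unique integer
$n_a\ge0$, which we call the \emph{period} of $a$. For $\alpha\in\Psi$ we write
$n_\alpha=n_{\bar\alpha}$, so that
\[
\alpha+k\delta\in\Psi\iff k\in n_\alpha\bz .
\]
Reflections in roots of $\Psi$ preserve $\Psi$ and fix $\delta$, so they preserve periods. In
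particular $n_{-a}=n_a$.

\subsection{}
The classification rests on the next statement.

\begin{prop}\label{key}
If $\Psi$ is a closed subroot system of $\Phi$ and $\bz\Psi=Q$, then $\Psi=\Phi$.
\end{prop}

\begin{proof}
Let $d\ge0$ be the greatest common divisor of all the periods of $\Psi$.

\smallskip\noindent
\emph{Step (1). We have $d=1$, and $\Gr(\Psi)$ contains every short root of $\Gr(\Phi)$.}
Given $v\in Q$, write
\[
v\equiv\beta_1+\dots+\beta_r \pmod{d\bz\delta},\qquad \beta_i\in\Psi,
\]
with $r\ge0$ as small as possible. Suppose that $(\beta_i,\beta_j)<0$ for some $i,j$. If
$\bar\beta_i\neq-\bar\beta_j$, then $\beta_i+\beta_j\in\Psi$ by (F4). If $\bar\beta_i=-\bar\beta_j$,
then $\beta_i+\beta_j=\beta_i-(-\beta_j)$ lies in $n_{\beta_i}\bz\delta\subseteq d\bz\delta$. In both
cases the sum can be shortened. Hence all $(\beta_i,\beta_j)$ are non-negative, and
\[
|v|^2\ge|\beta_1|^2+\dots+|\beta_r|^2 .
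\]
For $v=\delta$ this gives $r=0$, and so $d=1$. For a short root $v$ it gives $r=1$, and so
$\bar v=\bar\beta_1\in\Gr(\Psi)$.

\smallskip\noindent
\emph{Step (2). The periods of the short roots already have greatest common divisor $1$.}
Let $\gamma\in\Psi$ be a root that is not short. By Step (1) and (F3) there is a short root
$\alpha\in\Psi$ with $(\alpha,\gamma)<0$. By (F4), reflecting $\alpha$ in $\gamma$ and in
$\gamma+n_\gamma\delta$ gives the short roots $\alpha+\gamma$ and $\alpha+\gamma+n_\gamma\delta$ of
$\Psi$. So $n_\gamma$ is a multiple of $n_{\alpha+\gamma}$, and the claim follows from $d=1$.

\smallskip\noindent
\emph{Step (3). All short roots have the same period.}
Since $m$ is $1$ or a prime, Step (2) gives a short root $a\in\Gr(\Phi)$ with $\gcd(n_a,m)=1$. We
show that $n_b=n_a$ for every such $a$ and every $b=s_c(a)$ with $c\in\Gr(\Phi)$. The claim then
follows by iteration, in view of (F3).

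We may assume that $b\ne\pm a$ and, after changing the sign of $c$, that $(a,c)<0$. Then $b-a=c$ by
(F4). Choose $\alpha,\beta\in\Psi$ and $\gamma\in\Phi$ with projections $a,b,c$. By (F1),
\[
\beta-\alpha=\gamma+k\delta\qquad\text{for some } k\in\bz .
\]
As $n_a$ is prime to $m$, we can add a multiple of $n_a\delta$ to $\alpha$ to make $k$ divisible by
$m$. Then $\beta-\alpha\in\Phi$ by (F2), and $\beta-\alpha\in\Psi$ because $\Psi$ is closed. Since
$|\alpha|=|\beta|$, the reflection $s_{\beta-\alpha}$ exchanges $\alpha$ and $\beta$. Hence
$n_b=n_a$.

\smallskip
By Steps (2) and (3), every short root has period $1$. So $\Psi$ contains all the short roots of
$\Phi$. As $\Psi$ is closed, Lemma~\ref{short} gives $\Psi=\Phi$.
\end{proof}

\begin{rem}\label{fail}
A closed subroot system need not equal $\Phi\cap\bz\Psi$. In type $A_3^{(1)}$, let $a=\ep_1-\ep_2$,
$b=\ep_3-\ep_4$ and $\Psi=(\pm a+2\bz\delta)\cup(\pm b+3\bz\delta)$. Then $\Psi$ is a closed subroot
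system, and the root $a+\delta$ lies in $\bz\Psi$ but not in $\Psi$.
\end{rem}

\subsection{}
For a prime $q$ and a non-zero homomorphism $\chi:Q\to\bz/q\bz$, put
\[
\Phi_\chi=\{\alpha\in\Phi:\chi(\alpha)=0\}.
\]
If this set is non-empty, it is a proper closed subroot system of $\Phi$. We can now prove the
classification.

\begin{thm}\label{main}
The maximal closed subroot systems of $\Phi$ are exactly the following.
\begin{enumerate}
\item The sets $\Phi_\chi$, where $q$ is a prime and $\chi:Q\to\bz/q\bz$ is a homomorphism with
$\chi(\delta)=1$.
\item The lifts $\wh R$, where $R$ is a maximal closed subroot system of $\Gr(\Phi)$. If $\Phi$ is
twisted and not of type $A_{2n}^{(2)}$, then $R$ is required to contain a short root.
\end{enumerate}
This list has no repetitions. In particular, family \textup{(1)} has $q^n$ members for each prime
$q$.
\end{thm}

\begin{proof}
We first show that the members of family (1) are maximal. Let $\chi(\delta)=1$ and put
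$L=\bz\Phi_\chi\subseteq\ker\chi$. For a short root $\alpha$ and $k\in\bz$, (F2) shows that
$\alpha+k\delta\in\Phi_\chi$ if and only if $k\equiv-\chi(\alpha)\pmod q$. Therefore $\Phi_\chi$ is
non-empty and is not a lift. Moreover $q\delta\in L$, and $L+\bz\delta$ contains every short root.
By Lemma~\ref{short} we get $L+\bz\delta=Q$, so $[Q:L]\le q$. Hence $L=\ker\chi$, which is a maximal
subgroup of $Q$. A closed subroot system strictly containing $\Phi_\chi$ thus generates $Q$, and it
equals $\Phi$ by Proposition~\ref{key}.

We also see that $\Phi_\chi$ determines $\ker\chi$, and hence $q$ and $\chi$. With (F1), this proves
the last two assertions of the theorem.

Now let $\Psi$ be any proper closed subroot system. By Proposition~\ref{key}, the finitely generated
abelian group $Q/\bz\Psi$ is non-zero, so it has a quotient of prime order. Thus
$\Psi\subseteq\Phi_\chi$ for some non-zero $\chi:Q\to\bz/q\bz$, and after scaling we have
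$\chi(\delta)\in\{0,1\}$. If $\chi(\delta)=0$, then $\chi$ factors through
$Q/\bz\delta\cong\bz\Gr(\Phi)$, so $\Phi_\chi$ is the lift of a proper closed subroot system of
$\Gr(\Phi)$. Consequently $\Psi$ lies in a member of family (1), or in the lift of a maximal closed
subroot system of $\Gr(\Phi)$.

These lifts are proper, closed and pairwise incomparable, and none belongs to family (1). So the
remaining maximal closed subroot systems are those lifts $\wh R$, with $R$ maximal closed, that lie
in no member of family (1).

Suppose that $\wh R\subseteq\Phi_\chi$ with $\chi(\delta)=1$. Then $\Lambda_a$ lies in a single coset
of $q\bz$ for each $a\in R$. By \eqref{Lambda}, we have $q=m$, so $\Phi$ is twisted, and all roots of
$R$ are long. This cannot happen in type $A_{2n}^{(2)}$, because there $q=2$ and every long root lies
in $\delta+2Q$. Conversely, in the other twisted types, the homomorphism
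$\chi(a+k\delta)=k \bmod m$ vanishes on all long roots. There $\wh R\subseteq\Phi_\chi$ whenever $R$
has no short root. This gives the condition in (2).
\end{proof}

\subsection{}\label{coord}
It remains to write the answer in coordinates. Call a linear form $p:V\to\br$, $v\mapsto p_v$,
\emph{admissible} if $k-p_a\in\bz$ for all $a+k\delta\in\Phi$. By \eqref{Lambda}, this means that
$p_{\ep_i}\in\frac12+\bz$ for all $i$ in type $A_{2n}^{(2)}$, and that $p$ is integer valued on
$\Gr(\Phi)$ in the other types.

The maps $v+k\delta\mapsto k-p_v$ with $p$ admissible are exactly the homomorphisms $Q\to\bz$ that
send $\delta$ to $1$. By (F1), their reductions modulo $q$ give all $\chi$ with $\chi(\delta)=1$.
Hence family (1) consists of the sets
\begin{equation}\label{Psi}
\Psi(p,q)=\{a+k\delta : a\in\Gr(\Phi),\ k\in\Lambda_a\cap(p_a+q\bz)\},
\end{equation}
with $p$ admissible and $q$ prime. The intersection in \eqref{Psi} is all of $p_a+q\bz$ unless
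$\Phi$ is twisted and $a$ is long.

To find types we use the maps
\[
T_{f,q}(v+k\delta)=v+(f_v+qk)\delta\qquad(v\in V,\ k\in\br),
\]
where $f$ is any linear form on $V$. They are linear bijections preserving the form, so they preserve
types. In particular, if $R$ is a reduced finite root system of type $X\oplus Y\oplus\cdots$, then
$T_{f,q}(R+\bz\delta)$ is of type $X^{(1)}\oplus Y^{(1)}\oplus\cdots$. We denote this type by
$R^{(1)}$.

\section{Untwisted Case}\label{untw}

\subsection{}
For $m=1$ we recover \cite[Theorem~4.2.1]{RV}.

\begin{thm}
Let $\Phi$ be untwisted. Its maximal closed subroot systems are exactly the following.
\begin{enumerate}
\item The sets $\{a+(p_a+qk)\delta: a\in\Gr(\Phi),\ k\in\bz\}$, with $p$ admissible and $q$ prime.
They have the same type as $\Phi$.
\item The sets $R+\bz\delta$, with $R$ a maximal closed subroot system of $\Gr(\Phi)$. They have type
$R^{(1)}$.
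\end{enumerate}
\end{thm}

\begin{proof}
Every $\Lambda_a$ equals $\bz$, so $\Psi(p,q)=T_{p,q}(\Phi)$ and $\wh R=R+\bz\delta$. Now apply
Theorem~\ref{main}.
\end{proof}

The types that occur in $X_n^{(1)}$ are therefore $X_n^{(1)}$ itself and the entries in row $X_n$ of
Table~\ref{finite}, with the superscript $(1)$ on each summand. This is \cite[Table~2]{RV}.

\section{Twisted Case}\label{tw}

In this section $\Phi$ is twisted and $\Gr(\Phi)$ is reduced.

\subsection{}
For an admissible form $p$, put
\[
R_p=\{a\in\Gr(\Phi): a\text{ is short or } p_a\in m\bz\}.
\]

\begin{thm}\label{twisted}
The maximal closed subroot systems of $\Phi$ are exactly the following.
\begin{enumerate}
\item The sets
\[
\{a+(p_a+qk)\delta: a\text{ short},\ k\in\bz\}\cup\{a+(p_a+mqk)\delta: a\text{ long},\ k\in\bz\},
\]
where $q\ne m$ is a prime and $p$ is admissible with $p_a\in m\bz$ for all long $a\in\Gr(\Phi)$. They
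have the same type as $\Phi$.
\item The sets $\Psi(p,m)=\{a+(p_a+mk)\delta: a\in R_p,\ k\in\bz\}$, with $p$ admissible. They have
type $R_p^{(1)}$.
\item The lifts of the maximal closed subroot systems of $\Gr(\Phi)$ that contain a short root.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{main} we only have to evaluate \eqref{Psi}. Let $q\ne m$. Multiplying $p$ by an
integer that is $1$ modulo $q$ and $0$ modulo $m$ does not change $\Psi(p,q)$. So we may assume that
$p_a\in m\bz$ for all long $a$. For any such $p$ and long $a$ we have
$m\bz\cap(p_a+q\bz)=p_a+mq\bz$. Thus $\Psi(p,q)$ is the set in (1), which is $T_{p,q}(\Phi)$.

Let $q=m$. Then $m\bz\cap(p_a+m\bz)$ equals $p_a+m\bz$ if $m$ divides $p_a$, and is empty otherwise.
So $\Psi(p,m)=T_{p,m}(R_p+\bz\delta)$. Being the gradient of this set, $R_p$ is a root system.
\end{proof}

The types in (3) follow from Table~\ref{finite} and \eqref{Lambda}. A component $X$ with one root
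length lifts to $X^{(1)}$. A component $B_r$ or $C_r$ with two root lengths lifts to $D_{r+1}^{(2)}$
or $A_{2r-1}^{(2)}$ respectively.

Families (1) and (3), and the members of (2) with $R_p=\Gr(\Phi)$, make up
\cite[Theorem~5.2.2]{RV}. If $R_p\ne\Gr(\Phi)$, then $R_p$ is not closed, by Lemma~\ref{short}.
These members are the subroot systems with ``semi-closed'' gradient of \cite[Sections~6--9]{RV}, as
we now see by listing the sets $R_p$.

\subsection{The case $D_{n+1}^{(2)}$}
The short roots of $B_n$ are $\pm\ep_i$ and the long roots are $\pm\ep_i\pm\ep_j$. The $p_{\ep_i}$
are arbitrary integers, so $I=\{i:p_{\ep_i}\text{ is even}\}$ is an arbitrary subset of $I_n$. A long
root $\pm\ep_i\pm\ep_j$ lies in $R_p$ exactly when $i,j$ are both in $I$ or both outside $I$. Hence
$R_p$ has type $B_r\oplus B_{n-r}$ with $r=|I|$. The set $\Psi(p,m)$ is the set
$\Psi_I(D_{n+1}^{(2)})$ of \cite[Section~6]{RV}.

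\subsection{The case $A_{2n-1}^{(2)}$}
The short roots of $C_n$ are $\pm\ep_i\pm\ep_j$ and the long roots are $\pm2\ep_i$. Since
$p_{2\ep_i}-p_{2\ep_j}=2p_{\ep_i-\ep_j}$, all the integers $p_{2\ep_i}$ have the same parity. If they
are even, then $R_p=C_n$. If they are odd, as for $p_{\ep_1}=\dots=p_{\ep_n}=\frac12$, then
$R_p=D_n$. The second case occurs exactly when $p_{\ep_i+\ep_j}$ and $p_{\ep_i-\ep_j}$ have opposite
parities for all $i\neq j$. It gives the sets $\Psi_p(A_{2n-1}^{(2)})$ of \cite[Section~7]{RV}.

\subsection{The case $D_4^{(3)}$}
Up to sign, the short roots of $G_2$ are $\ep_1-\ep_2$, $\ep_2-\ep_3$ and $\ep_3-\ep_1$. The long
roots are the differences of two of these three vectors. The values of $p$ on the three vectors are
arbitrary integers with sum zero, so modulo $3$ they are all equal or all distinct. In the first case
$R_p=G_2$. In the second case $R_p$ is the system $A_2$ of short roots. It occurs exactly when
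\[
p_{\ep_i-\ep_j}\equiv0,\qquad p_{\ep_j-\ep_k}\equiv p_{\ep_i-\ep_k}\equiv\ell \pmod 3
\]
for some ordering $i,j,k$ of $I_3$ and some $\ell\in\{1,2\}$. This gives the sets $\Psi(i,j,k;\ell)$
of \cite[Section~8]{RV}.

\subsection{The case $E_6^{(2)}$}
The short roots of $F_4$ are $\pm\ep_i$ and $\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$, and they form
a system $D_4$. The long roots are $\pm\ep_i\pm\ep_j$. The $p_{\ep_i}$ are arbitrary integers with
even sum. If all four have the same parity, then $R_p=F_4$. Otherwise exactly two of them are even.
Then $R_p$ is irreducible of rank $4$, with $24$ short and $8$ long roots, so it has type $C_4$. This
gives the sets $\Psi_p(E_6^{(2)})$ of \cite[Section~9]{RV}.

\section{The case $A_{2n}^{(2)}$}\label{bc}

In this section $\Phi$ is of type $A_{2n}^{(2)}$, and $n=1$ is allowed.

\subsection{}
For $J\subsetneq I_n$, let $A_J$ be the set of roots of $BC_n$ whose coordinates outside $J$ have
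even sum. It is a proper closed subroot system. It consists of the roots $\pm\ep_j$ with $j\in J$,
all $\pm2\ep_i$, and the roots $\pm\ep_i\pm\ep_j$ with $i,j$ both in $J$ or both outside $J$. Its type
is $BC_r\oplus C_{n-r}$ with $r=|J|$.

\begin{lem}\label{BC}
The maximal closed subroot systems of $BC_n$ are the sets $A_J$ with $J\subsetneq I_n$.
\end{lem}

\begin{proof}
We argue as in \cite[Section~10]{RV}. Let $R$ be a proper closed subroot system and put
$J=\{j:\ep_j\in R\}$. Then $J\ne I_n$, since otherwise closedness gives $R=BC_n$. If $j\in J$ and $R$
contains one of the roots $\pm\ep_i\pm\ep_j$, then closedness gives $i\in J$. Hence
$R\subseteq A_J$.

It remains to see that the sets $A_J$ are pairwise incomparable. If $A_J\subseteq A_K$, then
$J\subseteq K$. If there were $i\in K\setminus J$, then for any $l\notin K$ the root $\ep_i+\ep_l$
would lie in $A_J\setminus A_K$. So $J=K$.
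\end{proof}

The next theorem covers both \cite[Theorem~10.3.1]{RV} and \cite[Theorem~11.1.1]{RV}. We write $B_n$
for the set of roots of $BC_n$ other than the $\pm2\ep_i$.

\begin{thm}
The maximal closed subroot systems of $\Phi$ are exactly the following.
\begin{enumerate}
\item The sets
\[
\{a+(p_a+qk)\delta: a\in B_n,\ k\in\bz\}\cup
\{\pm(2\ep_i+(2p_{\ep_i}+q+2qk)\delta): i\in I_n,\ k\in\bz\},
\]
with $p$ admissible and $q$ an odd prime. They have type $A_{2n}^{(2)}$.
\item The sets $\{a+(p_a+2k)\delta: a\in B_n,\ k\in\bz\}$, where $I\subseteq I_n$ and $p$ is the
linear form with $p_{\ep_i}=\frac12$ for $i\in I$ and $p_{\ep_i}=\frac32$ for $i\notin I$. They have
type $B_n^{(1)}$.
\item The lifts $\wh{A_J}$ with $J\subsetneq I_n$. They have type
$A_{2r}^{(2)}\oplus A_{2n-2r-1}^{(2)}$, where $r=|J|$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem~\ref{main}. The lifts are given by Lemma~\ref{BC}, and their types by
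\eqref{Lambda}. In \eqref{Psi}, the integer $2p_{\ep_i}$ is odd. For odd $q$ we therefore have
$2\bz\cap(2p_{\ep_i}+q\bz)=2p_{\ep_i}+q+2q\bz$. This gives the set in (1), which equals
$T_{f,q}(\Phi)$ for $f_{\ep_i}=p_{\ep_i}+\frac q2$. For $q=2$ the intersection is empty, so
$\Psi(p,2)=T_{p,2}(B_n+\bz\delta)$. This set depends only on the $p_{\ep_i}$ modulo $2$, which gives
(2).
\end{proof}

\subsection{}
Table~\ref{final} collects the types found in Sections~\ref{tw} and~\ref{bc}.

\begin{table}[ht]
\caption{Maximal closed subroot systems in twisted affine type}\label{final}
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
$\Phi$ & $\Psi(p,q)$, $q\ne m$ & $\Psi(p,m)$ & Lifts\\ \hline
$D_{n+1}^{(2)}$ & $D_{n+1}^{(2)}$ & $B_r^{(1)}\oplus B_{n-r}^{(1)}$ $(0\le r\le n)$ &
 $D_n^{(2)}$,\ \ $D_{r+1}^{(2)}\oplus D_{n-r}^{(1)}$ $(1\le r\le n-2)$\\
$A_{2n-1}^{(2)}$ & $A_{2n-1}^{(2)}$ & $C_n^{(1)}$,\ \ $D_n^{(1)}$ &
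 $A_{n-1}^{(1)}$,\ \ $A_{2r-1}^{(2)}\oplus A_{2n-2r-1}^{(2)}$ $(1\le r\le n-1)$\\
$D_4^{(3)}$ & $D_4^{(3)}$ & $G_2^{(1)}$,\ \ $A_2^{(1)}$ & $A_1^{(1)}\oplus A_1^{(1)}$\\
$E_6^{(2)}$ & $E_6^{(2)}$ & $F_4^{(1)}$,\ \ $C_4^{(1)}$ &
 $D_5^{(2)}$,\ \ $A_1^{(1)}\oplus A_5^{(2)}$,\ \ $A_2^{(1)}\oplus A_2^{(1)}$\\
$A_{2n}^{(2)}$ & $A_{2n}^{(2)}$ & $B_n^{(1)}$ &
 $A_{2r}^{(2)}\oplus A_{2n-2r-1}^{(2)}$ $(0\le r\le n-1)$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Table~\ref{final} agrees with the theorems of \cite{RV}. Two entries of the summary in
\cite[Table~4]{RV} need a small adjustment. The type $B_1^{(1)}\oplus B_{n-1}^{(1)}$ does occur in
$D_{n+1}^{(2)}$, in accordance with \cite[Proposition~6.1.4]{RV}. The type $A_2^{(1)}$ occurs in
$D_4^{(3)}$ only with non-closed gradient, since the lift of the long roots of $G_2$ is not maximal.
\end{rem}

\end{document}
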